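\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rsum}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\title[A converse to polynomiality for strict partitions]{A converse to the polynomiality of hook-content summations for strict partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Han and Xiong proved that the shifted Plancherel average of a symmetric function of the numbers $\binom c2$, where $c$ runs over the contents, is a polynomial. We determine exactly which polynomial statistics of hook lengths and contents have polynomial averages, both for all inner shapes and for a single one. We also show that a symmetric function of the contents has a polynomial variance only in the case found by Han and Xiong. The main tool is a congruence modulo large primes.
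\end{abstract}
\maketitle

\section{Introduction}

We refer to \cite{mac} for background on partitions, shifted tableaux and symmetric functions. Let $\lambda=(\lambda_1>\cdots>\lambda_\ell)$ be a strict partition, of size $|\lambda|$ and length $\ell(\lambda)=\ell$. With the conventions of Han and Xiong \cite{hx}, the boxes $\square$ in row $i$ of its shifted Young diagram have \emph{contents} $c_\square=1,2,\ldots,\lambda_i$. Their \emph{hook lengths} $h_\square$ form the set
\begin{equation}\label{eq:hooks}
\bigl(\{1,\ldots,\lambda_i\}\setminus\{\lambda_i-\lambda_j:j>i\}\bigr)\cup\{\lambda_i+\lambda_j:j>i\}.
\end{equation}
Hence the product of all hook lengths is
\begin{equation}\label{eq:H}
H_\lambda=\prod_i\lambda_i!\,\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.
\end{equation}
Write $f_{\lambda/\mu}$ for the number of standard shifted tableaux of shape $\lambda/\mu$, so that $f_\lambda=f_{\lambda/\emptyset}=|\lambda|!/H_\lambda$. For a function $F$ of strict partitions and a strict partition $\mu$, put
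\[
\E_{\mu,n}[F]:=\sum_{|\lambda/\mu|=n}\frac{2^{n-\ell(\lambda)+\ell(\mu)}f_{\lambda/\mu}H_\mu}{H_\lambda}\,F(\lambda).
\]
The weights are positive for all $\lambda\supseteq\mu$ and add up to $1$ \cite[Section 2]{hx}. We say that $F$ is \emph{$\mu$-polynomial} if $\E_{\mu,n}[F]$ is a polynomial in $n\ge0$.

\medskip

For ordinary partitions, Stanley \cite{stan} proved that all symmetric functions of the contents or of the squared hook lengths have polynomial Plancherel averages (see also \cite{ols,pan}). The main theorem of \cite{hx} is an analogue for strict partitions: $Q\bigl(\binom{c_\square}{2}:\square\in\lambda\bigr)$ is $\mu$-polynomial for every symmetric function $Q$ and every $\mu$. Let $p_k(\lambda)=\sum_i\lambda_i^k$ and
\[
\Gamma:=\Q[p_1,p_3,p_5,\ldots]\ \subset\ \Lambda:=\Q[p_1,p_2,p_3,\ldots].
\]
Matsumoto \cite{mat} showed that the functions above are \emph{supersymmetric}, that is, belong to $\Gamma$, and proved that
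\begin{equation}\label{eq:known}
\text{every element of $\Gamma$ is $\mu$-polynomial for every $\mu$.}
\end{equation}
Han and Xiong \cite{hx2} later obtained polynomiality for the hook lengths of doubled distinct partitions. All these results give sufficient conditions. Some individual non-polynomial averages over ordinary partitions are evaluated in \cite{sch,hx3}, but we know of no earlier general converse.

We prove the converse in an algebra that contains all the usual statistics. For a word $\alpha=(\alpha_1,\ldots,\alpha_r)$ of nonnegative integers and a finite sequence $x$ of numbers, let
\[
M_\alpha(x):=\sum_{i_1<\cdots<i_r}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r}\qquad(0^0=1,\ M_\emptyset=1).
\]
Let $\A$ be the $\Q$-span of the $M_\alpha$. It is an algebra containing $\Lambda$, the length $\ell(\lambda)$, and all symmetric functions of the contents or of the hook lengths. The subalgebra $\Lambda$ already contains all symmetric functions of the contents or of the squared hook lengths (see Section 2). Symmetric functions are taken with rational coefficients.

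\begin{thm}\label{th:main}
Let $F\in\A$, and fix a strict partition $\mu$. The following are equivalent.
\begin{enumerate}
\item[(a)] $F\in\Gamma$.
\item[(b)] $F$ is $\nu$-polynomial for every strict partition $\nu$.
\item[(c)] $FG$ is $\mu$-polynomial for every $G\in\Gamma$.
\end{enumerate}
If $F\in\Lambda$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] $F^2$ is $\mu$-polynomial.
\item[(e)] The variance $\E_{\mu,n}[F^2]-\E_{\mu,n}[F]^2$ is a polynomial in $n$.
\end{enumerate}
\end{thm}

Conditions (d) and (e) involve only one sequence of numbers, and one may take $\mu=\emptyset$.

\begin{cor}\label{cor:Q}
Let $Q$ be a symmetric function.
\begin{enumerate}
\item $Q(c_\square:\square\in\lambda)$ is $\mu$-polynomial for every $\mu$ if and only if $Q(x_1,x_2,\ldots)=R\bigl(\binom{x_1}2,\binom{x_2}2,\ldots\bigr)$ for some symmetric function $R$.
\item $Q(h_\square:\square\in\lambda)$ is $\mu$-polynomial for every $\mu$ if and only if $Q$ is constant.
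\item If $Q$ is not constant and its monomials have nonnegative coefficients, then there is no $\mu$ for which $Q(c_\square:\square\in\lambda)$ or $Q(h_\square^2:\square\in\lambda)$ is $\mu$-polynomial.
\end{enumerate}
\end{cor}

We also characterize polynomiality of one average $\E_{\mu,n}[F]$, for any $F\in\A$. Suppose that $g(a)$ agrees with a polynomial for large integers $a$. Then $\sum_{a=1}^Ng(a)$ agrees with a polynomial for large $N$, and we write $\sum^*_ag(a)$ for the value of that polynomial at $N=-\frac12$. A restriction on $a$ means that the other terms are replaced by $0$. For a strict partition $\nu$, let $\nu\setminus\nu_i$ and $\nu\cup a$ be the strict partitions obtained by deleting and by inserting a part. Commas denote concatenation of sequences. Define
\begin{equation}\label{eq:S}
SF(\nu):=-\frac12F(0,\nu)-\sum_{i=1}^{\ell(\nu)}F(\nu_i,\nu\setminus\nu_i)-\rsum_{a\notin\nu}F(-a,\nu\cup a).
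\end{equation}
For $F\in\Lambda$ we shall see that this reduces to
\begin{equation}\label{eq:Ssym}
SF(\nu)=\sum_{i=1}^{\ell(\nu)}\bigl(F(\nu,\nu_i,-\nu_i)-F(\nu)\bigr).
\end{equation}

\begin{thm}\label{th:crit}
Let $F\in\A$, and fix a strict partition $\mu$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is $\mu$-polynomial.
\item[(ii)] $\E_{\mu,n}[F]$ agrees with an element of $\Q(n)$ for all large $n$.
\item[(iii)] Only finitely many primes divide the denominators of the numbers $\E_{\mu,n}[F]$.
\item[(iv)] $\E_{\mu,n}[SF]=0$ for all $n\ge0$.
\end{enumerate}
When they hold, $\E_{\mu,n}[F]=\E_{\mu,n}[G]$ for some $G\in\Gamma$ that does not depend on $\mu$.
\end{thm}

Taking $n=0$ in (iv) gives the simple necessary condition $SF(\mu)=0$. For instance, $Sp_{2k}=2p_{2k}$ and $S\ell=2\ell+\frac12$, so by (iv) neither $p_{2k}$ $(k\ge1)$ nor $\ell$ is $\mu$-polynomial for any $\mu$.

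The next result evaluates a family of non-polynomial averages. It also shows that the square in Theorem \ref{th:main}(d) cannot be removed.

\begin{thm}\label{th:explicit}
For $j\ge0$, let $\Phi_j(\lambda)=\sum_{\square\in\lambda}\bigl(\binom{c_\square+j}{2j+1}+\binom{c_\square+j-1}{2j+1}\bigr)$. Then
\begin{equation}\label{eq:Phi}
\E_{\emptyset,n}[\Phi_j]=\sum_{k=j}^{n-1}4^{k-j}\binom{1/2}{k-j}\frac{2^k}{(k+1)!}\binom n{k+1}.
\end{equation}
The function
\[
F_0=|\lambda|\,(\Phi_0+8\Phi_1+16\Phi_2)-(\Phi_0+20\Phi_1+97\Phi_2+162\Phi_3)
\]
belongs to $\Lambda\setminus\Gamma$, and yet $\E_{\emptyset,n}[F_0]=0$ for all $n$.
\end{thm}

When $j=0$ we have $\Phi_0=p_2$, whose averages for $n=1,\ldots,6$ are $1,4,\frac{23}3,12,17,\frac{1016}{45}$. Finally, the equivalence of (a) and (b) needs no algebraic hypothesis on $F$.

\begin{thm}\label{th:liouville}
Let $g$ be a real function of strict partitions such that $|g(\lambda)|\le C(1+|\lambda|)^d$ for some $C$ and $d$. Then $g$ is $\mu$-polynomial for every $\mu$ if and only if $g\in\mathbb{R}[p_1,p_3,\ldots]$. This fails if the bound is replaced by $\omega(|\lambda|)$, for any function $\omega\ge1$ that grows faster than every polynomial.
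\end{thm}

We leave open whether (d) implies (a) for all $F\in\A$, which would cover odd powers of the hook lengths. Section 2 studies the operator $S$, Section 3 relates it to the averages through a congruence, and Section 4 contains the proofs of the results above.

\section{The operator $S$}

On sequences of a given length, an element of $\A$ is a polynomial. It is therefore determined by its values on strict partitions. Let $\A_r$ be the span of the $M_\alpha$ with at most $r$ letters. Suppose that $\alpha$ and $\beta$ have $r$ letters in total. Sorting the terms of $M_\alpha M_\beta$ by the relative position of the indices gives the usual quasi-shuffle rule \cite{hof}, and in particular
\begin{equation}\label{eq:shuffle}
M_\alpha M_\beta\equiv\sum_{\gamma}M_\gamma\pmod{\A_{r-1}},
\end{equation}
where $\gamma$ runs over the shuffles of $\alpha$ and $\beta$, with multiplicity. Thus $\A$ is an algebra. It contains $p_k=M_{(k)}$ and $\ell=M_{(0)}$.

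\begin{lem}\label{lem:dense}
If $F\in\A$ vanishes at all strict partitions $\lambda\supseteq\mu$, then $F=0$.
\end{lem}
\begin{proof}
For $l\ge\ell(\mu)$, the strict partitions of length $l$ that contain $\mu$ are Zariski dense in $\Q^l$. So $F$ vanishes on all sequences of length at least $\ell(\mu)$. For any sequence $x$, the value of $F$ at $x$ followed by $t$ zeros is a polynomial in $t\ge0$. It vanishes for large $t$, hence also for $t=0$.
\end{proof}

Let $\sigma_k(x)$ be the polynomial with $\sigma_k(N)=1^k+\cdots+N^k$. It satisfies
\begin{equation}\label{eq:sigma}
\sigma_k(-x)=(-1)^{k+1}\sigma_k(x-1)\qquad(k\ge1).
\end{equation}
Put $\psi_k(x,y)=(x+y)^k-(x-y)^k$. By \eqref{eq:hooks},
\begin{equation}\label{eq:CL}
C_k:=\sum_{\square\in\lambda}c_\square^k=\sum_i\sigma_k(\lambda_i),\qquad
L_k:=\sum_{\square\in\lambda}h_\square^k=C_k+\sum_{i<j}\psi_k(\lambda_i,\lambda_j).
\end{equation}
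Both belong to $\A$. The following facts are essentially contained in \cite{mat,hx2}.

\begin{lem}\label{lem:gen}
The functions $C_0,C_1,\ldots$ are algebraically independent and generate $\Lambda$. The functions $\widehat C_k=\sum_{\square\in\lambda}\binom{c_\square}2^k$, $k\ge0$, generate $\Gamma$. For $k\ge1$ we have $L_{2k}+\frac{4^k-1}2p_{2k}\in\Gamma$.
\end{lem}
\begin{proof}
The first claim holds because $\sigma_k$ has degree $k+1$ and no constant term. Since $\binom c2$ is invariant under $c\mapsto1-c$, the sum $\sum_{c=1}^x\binom c2^k$ is an odd polynomial in $x$ of degree $2k+1$. This gives the second claim.

By \eqref{eq:sigma}, the even part of $\sigma_{2k}$ is $\frac12x^{2k}$. The polynomial $\psi_{2k}$ is symmetric, and odd in each variable. Hence
\[
\sum_{i<j}\psi_{2k}(\lambda_i,\lambda_j)=\frac12\sum_{i,j}\psi_{2k}(\lambda_i,\lambda_j)-\frac{4^k}2p_{2k},
\]
where the double sum on the right belongs to $\Gamma$.
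\end{proof}

\begin{lem}\label{lem:linear}
Formula \eqref{eq:Ssym} holds for $F\in\Lambda$. For $G\in\Gamma$ and $F\in\A$ we have $SG=0$ and $S(GF)=G\cdot SF$.
\end{lem}
\begin{proof}
We have $\sum^*_a1=-\frac12$. By \eqref{eq:sigma}, $\sum^*_aa^{2k}=\sigma_{2k}(-\frac12)=0$ for $k\ge1$. If $F\in\Lambda$, then $F(0,\nu)=F(\nu_i,\nu\setminus\nu_i)=F(\nu)$. Moreover $F(-a,\nu\cup a)=F(\nu,a,-a)$ is an even polynomial in $a$ with constant term $F(\nu)$. So the starred sum in \eqref{eq:S} equals $-\frac12F(\nu)-\sum_iF(\nu,\nu_i,-\nu_i)$, which proves \eqref{eq:Ssym}.

An element $G\in\Gamma$ takes the value $G(\nu)$ at every sequence occurring in \eqref{eq:S} and \eqref{eq:Ssym}. This gives the remaining claims.
\end{proof}

\begin{lem}\label{lem:top}
The operator $S$ maps each $\A_r$ into itself. If $\alpha=(k,\beta)$ has $r\ge1$ letters, then
\[
SM_\alpha\equiv2rM_\alpha-\bigl(1-(-1)^k\bigr)M_{(k)}M_\beta\pmod{\A_{r-1}}.
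\]
\end{lem}
\begin{proof}
Since $S1=0$, it suffices to prove the congruence. All congruences below are between functions of $\nu$, modulo $\A_{r-1}$. From $M_\alpha(y,x)=M_\alpha(x)+y^kM_\beta(x)$ we get
\begin{align}
M_\alpha(0,\nu)&\equiv M_\alpha,\label{eq:t1}\\
\sum_iM_\alpha(\nu_i,\nu\setminus\nu_i)&\equiv(\ell-r)M_\alpha+M_{(k)}M_\beta.\label{eq:t2}
\end{align}

For a word $\gamma$ with $s$ letters, $1\le j\le s$ and an integer $a\ge1$, let
\[
T_{\gamma,j}(a)=\sum_{u_1>\cdots>u_{j-1}>a>u_{j+1}>\cdots>u_s}u_1^{\gamma_1}\cdots a^{\gamma_j}\cdots u_s^{\gamma_s},
\]
where the $u$'s run over the parts of $\nu$. Then $\sum_{a\in\nu}T_{\gamma,j}(a)=M_\gamma(\nu)$. For fixed $u$'s, the starred sum of $a^{\gamma_j}$ over $u_{j-1}>a>u_{j+1}$ is $\sigma_{\gamma_j}(u_{j-1}-1)-\sigma_{\gamma_j}(u_{j+1})$. Here the first term is read as $\sigma_{\gamma_j}(-\frac12)$ if $j=1$, and the second as $0$ if $j=s$. This is a polynomial in the $u$'s, so
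\begin{equation}\label{eq:T}
\rsum_{a\notin\nu}T_{\gamma,j}(a)\in-M_\gamma+\A_{s-1}.
\end{equation}

For $a\notin\nu$ we have
\[
M_\alpha(-a,\nu\cup a)=M_\alpha(\nu)+\sum_{j=1}^rT_{\alpha,j}(a)+(-a)^kM_\beta(\nu)+\sum_{j=1}^{r-1}(-a)^kT_{\beta,j}(a).
\]
Each term of the last sum has the form $\pm T_{\gamma,j}(a)$ with $s=r-1$. By \eqref{eq:T}, its starred sum lies in $\A_{r-1}$. Also $\sum^*_{a\notin\nu}a^k=\sigma_k(-\frac12)-M_{(k)}$. Therefore
\begin{equation}\label{eq:t3}
\rsum_{a\notin\nu}M_\alpha(-a,\nu\cup a)\equiv\bigl(-\tfrac12-\ell-r\bigr)M_\alpha-(-1)^kM_{(k)}M_\beta.
\end{equation}
Substituting \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} into \eqref{eq:S} completes the proof.
\end{proof}

\begin{thm}\label{th:kernel}
For every $F\in\A$ there is a polynomial $\pi\in\Q[t]$ with $\pi(0)=1$ and $\pi(S)F\in\Gamma$. In particular, the kernel of $S$ on $\A$ is $\Gamma$.
\end{thm}
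\begin{proof}
Call $F$ \emph{good} if such a $\pi$ exists. Since $S\Gamma=0$, the good elements form a subspace containing $\Gamma$. Also $F$ is good whenever $\pi(S)F$ is good for some $\pi$ with $\pi(0)=1$. We have $\A_0=\Q$. By induction on $r$, it suffices to find, for each word $\alpha$ with $r\ge1$ letters, a polynomial $\pi$ with $\pi(0)=1$ and $\pi(S)M_\alpha\in\Gamma+\A_{r-1}$.

Let $V$ be the vector space whose basis is the set of rearrangements of $\alpha$, and extend $\gamma\mapsto M_\gamma$ linearly to $V$. Define $K:V\to V$ as follows. If $\gamma_1$ is even, then $K\gamma=0$. If $\gamma_1$ is odd, then $K\gamma$ is the average of the $r$ words obtained by moving the first letter of $\gamma$ to position $1,2,\ldots,r$. This is the top-to-random shuffle \cite{ad}, killed when the top letter is even. By Lemma \ref{lem:top} and \eqref{eq:shuffle},
\[
SM_v\equiv M_{Jv}\pmod{\A_{r-1}},\qquad\text{where }J=2r(1-K).
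\]
Let $\chi$ be the characteristic polynomial of $J$. Two cases arise.

(i) Some letter of $\alpha$ is even. Starting from any word, at most $r-1$ moves to the last position bring an even letter to the front. So all column sums of the nonnegative matrix $K^r$ are less than $1$, and $J$ is invertible. With $\pi=\chi/\chi(0)$ we get $\pi(S)M_\alpha\in\A_{r-1}$ by the Cayley--Hamilton theorem.

(ii) All letters of $\alpha$ are odd. Then $K$ is an average of permutation matrices. It is irreducible, because the $r$ moves generate the symmetric group on the positions. By the Perron--Frobenius theorem, $0$ is a simple root of $\chi$, and $\ker J$ is spanned by the sum $v_0$ of all basis words. With $\pi(t)=\chi(t)/(t\chi'(0))$ we get $\pi(J)\alpha\in\Q v_0$. By \eqref{eq:shuffle}, $M_{v_0}$ is congruent modulo $\A_{r-1}$ to a multiple of $p_{\alpha_1}\cdots p_{\alpha_r}\in\Gamma$.
\end{proof}

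On $\Lambda$ the operator $S$ can be diagonalized by a map that preserves positivity. Let $\Lambda^{(r)}$ be the space of homogeneous polynomials of degree $r$ in $p_2,p_4,\ldots$ with coefficients in $\Gamma$, so that $\Lambda=\bigoplus_r\Lambda^{(r)}$. Let $Z_1,Z_2,\ldots$ be independent standard Gaussian variables. For $G\in\Lambda$, define $\widetilde G(\nu)$ as the expectation of the result of substituting
\[
p_{2k-1}\mapsto p_{2k-1}(\nu),\qquad p_{2k}\mapsto\sum_iZ_i^2\,\nu_i^{2k}\qquad(k\ge1)
\]
in $G$. For example, $G=p_2^2$ gives $\widetilde G=p_2^2+2p_4$.

\begin{thm}\label{th:eigen}
If $G\in\Lambda^{(r)}$, then $\widetilde G\in G+\bigoplus_{s<r}\Lambda^{(s)}$ and $S\widetilde G=2r\widetilde G$.
\end{thm}
\begin{proof}
Both $S$ and $G\mapsto\widetilde G$ are $\Gamma$-linear. By polarization we may assume that $G=U^r$, where $U=\sum_i\varphi(\nu_i)$ and $\varphi$ is an even polynomial with $\varphi(0)=0$. The moment generating function of $Z_i^2$ gives
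\[
\Psi:=\sum_{r\ge0}\widetilde{U^r}\,\frac{t^r}{r!}=\prod_i\bigl(1-2t\varphi(\nu_i)\bigr)^{-1/2}
=\exp\Bigl(\sum_{k\ge1}\frac{2^{k-1}t^k}k\sum_i\varphi(\nu_i)^k\Bigr).
\]
Each $\sum_i\varphi(\nu_i)^k$ lies in $\Lambda^{(1)}$, which proves the first claim. Appending $\nu_i$ and $-\nu_i$ to $\nu$ multiplies $\Psi$ by $(1-2t\varphi(\nu_i))^{-1}$. So \eqref{eq:Ssym} yields
\[
S\Psi=\Psi\sum_i\frac{2t\varphi(\nu_i)}{1-2t\varphi(\nu_i)}=2t\,\frac{\partial\Psi}{\partial t}.\qedhere
\]
\end{proof}

\section{Bars of strict partitions}

In this section $q$ is a prime, and congruences modulo $q$ are between rational numbers whose denominators are prime to $q$. Let
\[
w(\lambda):=\frac{2^{|\lambda|-\ell(\lambda)}\,|\lambda|!}{H_\lambda^2}
\]
be the weight of $\lambda$ in $\E_{\emptyset,|\lambda|}$. The three operations in the next lemma are the classical ways of adding a $q$-bar to a strict partition (see \cite{olsson}).

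\begin{lem}\label{lem:bars}
Let $m\ge0$, let $q>2m+1$ be an odd prime, and let $|\lambda|=q+m$. Then $q\,w(\lambda)\equiv0\pmod q$, unless $\lambda$ arises from a strict partition $\nu$ of $m$ in one of the following ways.
\begin{enumerate}
\item[(I)] $\lambda=(q,\nu)$. Then $q\,w(\lambda)\equiv-w(\nu)$.
\item[(II)] $\lambda=(q+\nu_i,\nu\setminus\nu_i)$. Then $q\,w(\lambda)\equiv-2w(\nu)$.
\item[(III)] $\lambda=(q-a,\nu\cup a)$ with $1\le a\le\frac{q-1}2$ and $a\notin\nu$. Then $q\,w(\lambda)\equiv-2w(\nu)$.
\end{enumerate}
The listed sequences are pairwise distinct strict partitions.
\end{lem}
\begin{proof}
The last claim holds because $q-a>\max(a,m)$, and because $\lambda_1$ determines the type and the value of $\nu_i$ or $a$.

If $q\nmid H_\lambda$, then $q\,w(\lambda)\equiv0$. Otherwise some hook length equals $q$, since all of them are at most $|\lambda|<2q$. By \eqref{eq:hooks} there are two possibilities. Either $\lambda_1\ge q$ and $\lambda_1-q$ is not a part, which gives (I) or (II); or two parts add up to $q$, which gives (III).

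In cases (I) and (II), write $\lambda=(q+b,\kappa)$ and $\nu=\kappa\cup b$, where $\kappa\cup0$ means $\kappa$. By \eqref{eq:H},
\[
H_\lambda=H_\kappa\,(q+b)!\prod_j\frac{q+b+\kappa_j}{q+b-\kappa_j},\qquad
H_\nu=H_\kappa\,b!\prod_j\frac{b+\kappa_j}{|b-\kappa_j|}.
\]
The numbers $b\pm\kappa_j$ are prime to $q$, and $(q+b)!/q\equiv-b!$ by Wilson's theorem. Hence $H_\lambda/q\equiv\pm H_\nu$.

In case (III),
\[
H_\lambda=H_\nu\,a!\,(q-a)!\,\frac q{q-2a}\prod_j\frac{(a+\nu_j)(q-a+\nu_j)}{|a-\nu_j|\,(q-a-\nu_j)}.
\]
The numbers $a\pm\nu_j$ are prime to $q$, so each factor of the product is congruent to $\pm1$. Wilson's theorem gives $a!\,(q-a)!\equiv\pm a$. Hence $H_\lambda/q\equiv\pm H_\nu/2$.

In all three cases $H_\nu$ is prime to $q$, and
\[
q\,w(\lambda)=\frac{2^{q+m-\ell(\lambda)}\,(q+m)!/q}{(H_\lambda/q)^2}\equiv-\frac{2^{1+m-\ell(\lambda)}\,m!}{(H_\lambda/q)^2}.
\]
Since $\ell(\lambda)-\ell(\nu)$ equals $1$, $0$ and $2$ respectively, the stated values follow.
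\end{proof}

We need Ivanov's theorem on factorial Schur $P$-functions (\cite{iv}; see also \cite[Section 2]{mat}). It states that for each strict partition $\mu$ there is $P^*_\mu\in\Gamma$ with
\begin{equation}\label{eq:ivanov}
P^*_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\cdot\frac{f_{\lambda/\mu}}{f_\lambda}\qquad(|\lambda|\ge|\mu|),
\end{equation}
where $f_{\lambda/\mu}=0$ unless $\lambda\supseteq\mu$.

\begin{thm}\label{th:cong}
Let $F\in\A$, let $\mu$ be a strict partition, and let $m\ge0$. For all sufficiently large primes $q$,
\[
q\,\E_{\mu,q+m}[F]\equiv2\,\E_{\mu,m}[SF]\pmod q.
\]
\end{thm}
\begin{proof}
First let $\mu=\emptyset$. For large $q$, the coefficients of $F$ as a combination of the $M_\alpha$ have denominators prime to $q$. So the residue of $F$ at an integer sequence depends only on the residues of the entries. By Lemma \ref{lem:bars}, $q\,\E_{\emptyset,q+m}[F]$ is congruent to
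\[
-\sum_{|\nu|=m}w(\nu)\Bigl(F(0,\nu)+2\sum_iF(\nu_i,\nu\setminus\nu_i)+2\sum_{\substack{1\le a\le(q-1)/2\\a\notin\nu}}F(-a,\nu\cup a)\Bigr).
\]
For each of the finitely many $\nu$, the last inner sum is the value at $N=\frac{q-1}2$ of a polynomial that does not depend on $q$. For large $q$ it is congruent to the value at $N=-\frac12$, which is the starred sum in \eqref{eq:S}. This proves the case $\mu=\emptyset$.

For general $\mu$, formula \eqref{eq:ivanov} gives
\[
\E_{\mu,n}[F]=\frac{2^{\ell(\mu)-|\mu|}H_\mu}{(n+1)(n+2)\cdots(n+|\mu|)}\;\E_{\emptyset,n+|\mu|}[P^*_\mu F].
\]
For large $q$, the fraction has the same residue at $n=q+m$ as at $n=m$. Now apply the first case to $P^*_\mu F$, with $m+|\mu|$ in place of $m$, and use $S(P^*_\mu F)=P^*_\mu\cdot SF$.
\end{proof}

{\it Example.} Take $F=p_2$, $\mu=\emptyset$ and $m=1$. Then $2\,\E_{\emptyset,1}[Sp_2]=4$, and indeed $5\,\E_{\emptyset,6}[p_2]=\frac{1016}9\equiv4\pmod5$.

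\section{Proofs of Theorems}

We begin with Theorem \ref{th:crit}, on which Theorem \ref{th:main} depends.

\begin{proof}[Proof of Theorem \ref{th:crit}]
A polynomial with rational values at the nonnegative integers has rational coefficients. So (i) implies (ii) and (iii).

Assume (iii) and fix $m$. For all large primes $q$ we have $q\,\E_{\mu,q+m}[F]\equiv0$, and hence $\E_{\mu,m}[SF]\equiv0\pmod q$ by Theorem \ref{th:cong}. Thus $\E_{\mu,m}[SF]=0$, which is (iv).

Assume (iv). Then $SF$ is an element of $\A$ satisfying (iii), so it satisfies (iv) as well. Repeating this argument gives
\begin{equation}\label{eq:iterate}
\E_{\mu,n}[S^jF]=0\qquad(j\ge1,\ n\ge0).
\end{equation}
Let $G=\pi(S)F\in\Gamma$ be given by Theorem \ref{th:kernel}. Since $\pi(0)=1$, we have $\E_{\mu,n}[F]=\E_{\mu,n}[G]$. By \eqref{eq:known}, this proves (i) and the last assertion of the theorem.

Finally assume (ii), say $\E_{\mu,n}[F]=A(n)/B(n)$ for large $n$, with $A,B\in\mathbb{Z}[n]$. If $B(m)\ne0$, then $q\nmid B(q+m)$ for large $q$, and Theorem \ref{th:cong} again gives $\E_{\mu,m}[SF]=0$. So $\E_{\mu,m}[SF]$ vanishes for all but finitely many $m$. In particular $SF$ satisfies (iii), and hence (i). A polynomial with infinitely many zeros is zero, so $F$ satisfies (iv).
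\end{proof}

\begin{lem}\label{lem:leading}
Let $r\ge1$, $G\in\Lambda^{(r)}$ and $F\in G+\bigoplus_{s<r}\Lambda^{(s)}$. If $F$ is $\mu$-polynomial, then $\E_{\mu,n}[\widetilde G]=0$ for all $n$.
\end{lem}
\begin{proof}
By Theorem \ref{th:eigen} and induction on the degree, $F-\widetilde G$ is a sum of eigenfunctions of $S$ with eigenvalues among $0,2,\ldots,2r-2$. Therefore
\[
S(S-2)\cdots(S-2r+2)F=2^rr!\,\widetilde G.
\]
The left-hand side has zero average by \eqref{eq:iterate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:known}, (a) implies all the other conditions.

Assume (b). Theorem \ref{th:crit} gives $SF(\nu)=\E_{\nu,0}[SF]=0$ for every $\nu$. So $F\in\Gamma$ by Theorem \ref{th:kernel}.

Assume (c), and let $\lambda\supseteq\mu$. Theorem \ref{th:crit} and Lemma \ref{lem:linear} give $\E_{\mu,n}[P^*_\lambda\cdot SF]=0$ for $n=|\lambda/\mu|$. Among the strict partitions of size $|\lambda|$, the function $P^*_\lambda$ is nonzero exactly at $\lambda$. Hence $SF(\lambda)=0$. By Lemma \ref{lem:dense} we get $SF=0$, so again $F\in\Gamma$.

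Now let $F\in\Lambda$. Assume (d), and suppose that $F\notin\Gamma$. The highest nonzero component $G\in\Lambda^{(r)}$ of $F$ has $r\ge1$, and the highest component of $F^2$ is $G^2$. Lemma \ref{lem:leading} gives $\E_{\mu,n}[\widetilde{G^2}]=0$ for all $n$. But $\widetilde{G^2}(\lambda)$ is the expectation of the square of a real random variable, so it is nonnegative. It must therefore vanish at every $\lambda\supseteq\mu$, and $\widetilde{G^2}=0$ by Lemma \ref{lem:dense}. This is impossible, since its highest component is $G^2\ne0$ by Theorem \ref{th:eigen}.

Assume (e), and denote the variance by $v(n)$. Fix $m$. Applying Theorem \ref{th:cong} to $F^2$ and to $F$, we obtain for all large primes $q$
\[
0\equiv q^2v(q+m)\equiv-4\,\E_{\mu,m}[SF]^2\pmod q.
\]
So $F$ satisfies condition (iv) of Theorem \ref{th:crit}, and $\E_{\mu,n}[F]$ is a polynomial. Together with (e), this gives (d).
\end{proof}

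\begin{proof}[Proof of Corollary \ref{cor:Q}]
(1) The ``if'' part is the theorem of \cite{hx}. Conversely, Theorem \ref{th:main} and Lemma \ref{lem:gen} express $Q(c_\square:\square\in\lambda)$ as a polynomial in $\widehat C_0=C_0,\widehat C_1,\widehat C_2,\ldots$. Both $Q(c_\square:\square\in\lambda)$ and the $\widehat C_k$ with $k\ge1$ are polynomials in $C_1,C_2,\ldots$ alone. Since $C_0,C_1,\ldots$ are algebraically independent, we may set $C_0=0$ and then replace each $C_k$ by $\sum_ix_i^k$. The result is an identity $Q(x_1,x_2,\ldots)=R\bigl(\binom{x_1}2,\binom{x_2}2,\ldots\bigr)$.

(2) Write $Q(h_\square:\square\in\lambda)=P(L_1,\ldots,L_d)$ for a polynomial $P$. By Theorem \ref{th:main}, it suffices to show that $P$ is constant when this function lies in $\Gamma$. Evaluate it at $y=(a_1,-a_1,\ldots,a_s,-a_s)$. An element of $\Gamma$ has the same value at all such sequences. Since $\psi_k$ is odd in its second variable, \eqref{eq:CL} gives
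\[
L_k(y)=\sum_{i=1}^s\eta_k(a_i),\qquad\text{where }\eta_k(a)=\sigma_k(a)+\sigma_k(-a)-(2a)^k.
\]
For even $k$ we have $\eta_k(a)=(1-2^k)a^k$, and for odd $k$ the odd part of $\eta_k$ is $-(2a)^k$. Hence $\eta_1,\ldots,\eta_d$ are linearly independent. Choose $b_1,\ldots,b_d\in\Q$ such that the vectors $v_i=(\eta_k(b_i))_{1\le k\le d}$ form a basis of $\Q^d$. Using the pair $(b_i,-b_i)$ exactly $n_i$ times in $y$, we see that $P$ is constant on the Zariski dense set $\{\sum_in_iv_i:n_i\in\mathbb{N}\}$. So $P$ is constant.

(3) Let $r\ge1$ be the largest number of variables in a monomial of $Q$. Then $Q$ is the sum of $\sum_{\ell(\rho)=r}d_\rho\,p_{\rho_1}\cdots p_{\rho_r}$ and a combination of products of fewer than $r$ power sums, where the $d_\rho$ are nonnegative and not all zero.

Modulo $\Gamma$ we have $C_k\equiv\sum_i\varphi_k(\lambda_i)$, where $\varphi_k$ is the even part of $\sigma_k$. By \eqref{eq:sigma}, $\varphi_k(x)=\frac12(\sigma_k(x)\pm\sigma_k(x-1))>0$ for integers $x,k\ge1$. So Lemma \ref{lem:leading} applies to $F=Q(c_\square:\square\in\lambda)$, with $\widetilde G(\lambda)$ equal to the expectation of
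\[
\sum_{\ell(\rho)=r}d_\rho\prod_{j=1}^r\sum_iZ_i^2\,\varphi_{\rho_j}(\lambda_i).
\]
This is positive for $\lambda\ne\emptyset$. Thus $\E_{\mu,1}[\widetilde G]>0$, and $F$ is not $\mu$-polynomial. For the squared hook lengths, Lemma \ref{lem:gen} lets us repeat the argument with $\varphi_k(x)=-\frac{4^k-1}2x^{2k}$. In that case $(-1)^r\widetilde G(\lambda)>0$ for $\lambda\ne\emptyset$.
\end{proof}

The next proof expands a statistic in polynomials whose averages are known. Schachinger \cite{sch} used this device for ordinary partitions.

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Let $y=x/(1-x)^2$, so that $\sqrt{1+4y}=\frac{1+x}{1-x}$. Then
\begin{gather*}
\sum_{c\ge1}\binom{c+k-1}{2k}x^{c-1}=\frac{y^k}{1-x},\\
\sum_{c\ge1}\left(\binom{c+j}{2j+1}+\binom{c+j-1}{2j+1}\right)x^{c-1}=\frac{y^j\sqrt{1+4y}}{1-x}.
\end{gather*}
Expanding the square root gives
\[
\Phi_j(\lambda)=\sum_{k\ge j}4^{k-j}\binom{1/2}{k-j}\sum_{\square\in\lambda}\binom{c_\square+k-1}{2k},
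\]
and this sum is finite for each $\lambda$. By \cite[Theorem 1.2]{hx}, the inner sum has average $\frac{2^k}{(k+1)!}\binom n{k+1}$ for $\mu=\emptyset$. This proves \eqref{eq:Phi}.

For a power series $B=\sum_{k\ge1}b_ky^k$, put $\langle B\rangle_n=\sum_kb_k\frac{2^{k-1}}{k!}\binom nk$. Then \eqref{eq:Phi} says that $\E_{\emptyset,n}[\Phi_j]=\langle y^{j+1}\sqrt{1+4y}\,\rangle_n$. Let $\theta=y\frac d{dy}$. From $n\binom nk=k\binom nk+(k+1)\binom n{k+1}$ we obtain
\[
n\langle B\rangle_n=\bigl\langle\theta B+\tfrac12\theta^2(yB)\bigr\rangle_n.
\]
Take $B=y(1+4y)^{5/2}=(y+8y^2+16y^3)\sqrt{1+4y}$. Differentiation gives
\[
\theta B+\tfrac12\theta^2(yB)=(y+20y^2+97y^3+162y^4)\sqrt{1+4y}.
\]
Hence $\E_{\emptyset,n}[F_0]=0$. Finally, $\Phi_j$ is a linear combination of $p_1,\ldots,p_{2j+2}$ in which $p_{2j+2}$ occurs. So $p_8$ occurs in $F_0$, and $F_0\notin\Gamma$.
\end{proof}

For the last proof we use Matsumoto's functions $\fp_\rho\in\Gamma$ \cite[Sections 3 and 4]{mat}, where $\rho$ runs over the partitions whose parts are odd and at least $3$, including $\rho=\emptyset$. They form a basis of $\Gamma$ over $\Q[p_1]$. They satisfy $\fp_\rho(\lambda)=0$ for $|\lambda|<|\rho|$, and
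\begin{equation}\label{eq:mat}
\E_{\mu,n}[\fp_\rho]=\fp_\rho(\mu),\qquad
\E_{\emptyset,n}[\fp_\rho\fp_\tau]=\delta_{\rho\tau}\,\kappa_\rho\,n(n-1)\cdots(n-|\rho|+1)
\end{equation}
with constants $\kappa_\rho>0$. By Euler's theorem on odd and distinct parts, the $\fp_\rho$ with $|\rho|\le n$ therefore form an orthogonal basis of the functions on strict partitions of $n$.

\begin{proof}[Proof of Theorem \ref{th:liouville}]
Write $\Gamma_{\mathbb R}=\mathbb{R}[p_1,p_3,\ldots]$. The ``if'' part is \eqref{eq:known}. For the converse, let $\partial g(\mu)=\E_{\mu,1}[g]-g(\mu)$. This is the difference operator of \cite{hx} conjugated by $H_\mu$. By \cite[Theorem 2.3]{hx}, $\partial^kg(\mu)$ is the $k$-th forward difference of $n\mapsto\E_{\mu,n}[g]$ at $n=0$. We may take $d\in\mathbb{N}$. Each polynomial $\E_{\mu,n}[g]$ is $O(n^d)$, so $\partial^{d+1}g=0$.

We show by induction on $k$ that a function $g$ of polynomial growth with $\partial^kg=0$ lies in $\Gamma_{\mathbb R}$. The case $k=0$ is trivial. If $k\ge1$, then $\partial g$ has polynomial growth, so $\partial g\in\Gamma_{\mathbb R}$ by induction. By \eqref{eq:mat}, $\partial(a(p_1)\fp_\rho)=(a(p_1+1)-a(p_1))\fp_\rho$ for every polynomial $a$. Hence $\partial$ maps $\Gamma_{\mathbb R}$ onto itself. After subtracting an element of $\Gamma_{\mathbb R}$, we may assume that $\partial g=0$.

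On the strict partitions of $n$, write $g=\sum_{|\rho|\le n}a_\rho(n)\fp_\rho$. For $|\mu|=n$ we have
\[
g(\mu)=\E_{\mu,1}[g]=\sum_{|\rho|\le n}a_\rho(n+1)\,\fp_\rho(\mu).
\]
So $a_\rho(n)=a_\rho$ does not depend on $n\ge|\rho|$. By orthogonality,
\begin{equation}\label{eq:bessel}
a_\rho^2\,\kappa_\rho\,n(n-1)\cdots(n-|\rho|+1)\le\E_{\emptyset,n}[g^2].
\end{equation}
The right-hand side has polynomial growth. Thus $a_\rho=0$ when $|\rho|$ is large, and $g\in\Gamma_{\mathbb R}$.

Now let $\omega\ge1$ grow faster than every polynomial. Choose $\varepsilon_k>0$ such that $\varepsilon_k|\fp_{(2k+1)}(\lambda)|\le2^{-k}\omega(|\lambda|)$ for all $\lambda$. The sum $g=\sum_{k\ge1}\varepsilon_k\fp_{(2k+1)}$ is finite at each $\lambda$, and $|g(\lambda)|\le\omega(|\lambda|)$. By \eqref{eq:mat}, $\E_{\mu,n}[g]=g(\mu)$ for all $\mu$ and $n$. By \eqref{eq:bessel}, $g$ does not have polynomial growth, so $g\notin\Gamma_{\mathbb R}$.
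\end{proof}

\end{document}
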